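\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title[Discrepancy on the Heisenberg group]{Sharp bounds for the discrepancy with respect to cylinders and balls in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11K38; Secondary 43A80}
\keywords{discrepancy, Heisenberg group, average decay of the spherical transform}

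\begin{document}

\begin{abstract}
We determine the exact order of the optimal $L^2$ discrepancy of $N$ points in the Heisenberg group $\HH^n$ for two natural classes of test sets. For left translates of dilated cylinders it is $N^{2/7}$ when $n=1$ and $N^{1/2-1/(4n)}$ when $n\ge2$. For Kor\'anyi balls it is $N^{1/2-1/(4n+2)}$. The lower bounds hold for all bounded probability densities, and they are attained for all smooth compactly supported ones.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns irregularities of distribution in the Heisenberg group $\HH^n=\mathbb C^n\times\RR$, with the product
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\operatorname{Im}\langle z,z'\rangle\big).
\]
Its Haar measure $dg$ is Lebesgue measure, its topological dimension is $2n+1$, and its homogeneous dimension is $Q=2n+2$. Let $\cC$ and $\cB$ be the classes of left translates of the \emph{cylinders} and of the \emph{Kor\'anyi balls}
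\[
C_\rho=\{|z|\le\rho,\ |t|\le\rho^2\},\qquad B_\rho=\{|z|^4+16t^2\le\rho^4\},\qquad 0<\rho\le1 .
\]
We write $\cS$ for either class, and $S_\rho$ for $C_\rho$ or $B_\rho$ accordingly. Given a probability measure $\mu$ on $\HH^n$, the \emph{$L^2$ discrepancy} of an $N$-point set $P\subset\HH^n$ is
\begin{equation}\label{eq:def}
D_\mu(P,\cS)=\Big(\int_0^1\!\!\int_{\HH^n}\big|\,|P\cap gS_\rho|-N\mu(gS_\rho)\big|^2\,dg\,d\rho\Big)^{1/2},
\end{equation}
and its optimal value is $D_\mu(N,\cS)=\inf_{|P|=N}D_\mu(P,\cS)$. For balls in $\RR^d$ and the uniform measure on a cube, the corresponding quantity has order $N^{1/2-1/(2d)}$ \cite{Beck,Montgomery}. In $\HH^n$ the earlier estimates do not match.
\begin{itemize}
\item \textbf{Upper bounds. Sampling in metric spaces.} In a space of Ahlfors dimension $Q$, stratified sampling gives discrepancy $O(N^{1/2-1/(2Q)})$ for test sets whose boundaries have codimension one \cite{BCCGT}.
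\item \textbf{Lower bounds. Cylinders.} Brandolini, Monguzzi and Monti \cite{BMM} introduced the quantity \eqref{eq:def} for cylinders. For upper Ahlfors $Q$-regular measures, that is, for measures with bounded density, they proved a lower bound of order\footnote{We quote this exponent from memory and in our normalization. None of our proofs uses \cite{BMM}.} $N^{1/2-1/Q}$.
\end{itemize}
In $\HH^1$, for example, this leaves the exponent between $1/4$ and $3/8$.

Our aim is to find the correct exponent. In every dimension it turns out to lie strictly between these two, and the first Heisenberg group behaves differently from the others. The main result, proved in \S\ref{sec:proof}, is the following.

\begin{theorem}\label{thm:cyl}
Let $\mu$ be a probability measure on $\HH^n$ with bounded density. Then for all $N\ge1$,
\[
D_\mu(N,\cC)\gtrsim
\begin{cases}
N^{2/7}, & n=1,\\
N^{\frac12-\frac1{4n}}, & n\ge2.
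\end{cases}
\]
If the density is smooth and compactly supported, the reverse inequality also holds.
\end{theorem}

The sets $C_\rho$ and $B_\rho$ are the balls of two equivalent quasi-metrics. Nevertheless, their discrepancies have different orders.

\begin{theorem}\label{thm:ball}
Let $\mu$ be a probability measure on $\HH^n$ with bounded density. Then for all $N\ge1$,
\[
D_\mu(N,\cB)\gtrsim N^{\frac12-\frac1{4n+2}}.
\]
If $\mu$ is compactly supported, the reverse inequality also holds.
\end{theorem}

If $P$ and $\operatorname{supp}\mu$ lie in a fixed compact set, the integrand in \eqref{eq:def} vanishes for $g$ outside another fixed compact set. This gives bounds for the extremal discrepancy.

\begin{corollary}
Let $\mu$ be a probability measure with bounded density and compact support. For every $N$-point set $P\subset\operatorname{supp}\mu$, the lower bounds of Theorems \ref{thm:cyl} and \ref{thm:ball} hold for $\sup_{S\in\cS}\big|\,|P\cap S|-N\mu(S)\big|$, with $\cS=\cC$ and $\cS=\cB$ respectively.
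\end{corollary}

The lower bounds use the positivity argument of Cassels and Montgomery \cite{Montgomery}, together with Fourier analysis on $\HH^n$, as in \cite{BMM}. For the exponent $2/7$ we also adapt a planar device of Brandolini and Travaglini \cite{BT}, used as well by Bilyk and Mastrianni \cite{BM}: positivity is applied to a whole fan of thin frequency boxes.

In \S\ref{sec:transform} we estimate the average decay of the spherical transform of the test sets, see Proposition \ref{p:decay}, and we deduce Theorem \ref{thm:ball} in \S\ref{sec:balls}. We describe the additional difficulty for cylinders in \S\ref{sec:fan} and prove Theorem \ref{thm:cyl} in \S\ref{sec:proof}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$ and $\mu$, and $A\approx B$ if $A\lesssim B\lesssim A$. In the lower bounds, $\mu$ enters only through the supremum of its density. We put $m=2n$ and identify $\mathbb C^n$ with $\RR^m$, whose scalar product is written $a\cdot z$.

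\begin{remark}
The normalization of the cylinders is immaterial. The proof of Theorem \ref{thm:cyl} applies to $\{|z|\le\rho,\ |t|\le c\rho^2\}$ for any fixed $c>0$. We also note that left translations are affine maps, so all our test sets are convex in the Euclidean sense.
\end{remark}

\section{Spherical transform techniques}\label{sec:transform}

We first recall some standard facts; see \cite{BJR,Thangavelu}. A function on $\HH^n$ is \emph{radial} if it depends only on $|z|$ and $t$. For $\lambda\ne0$ and $k=0,1,2,\dots$ let
\[
\varphi_{\lambda,k}(z)=\binom{k+n-1}{k}^{-1}L_k^{n-1}\Big(\frac{|\lambda||z|^2}{2}\Big)e^{-|\lambda||z|^2/4},
\]
where $L_k^{n-1}$ is a Laguerre polynomial. The function $e^{i\lambda t}\varphi_{\lambda,k}(z)$ is positive definite on $\HH^n$ and equals $1$ at the identity. In particular $|\varphi_{\lambda,k}|\le1$. The \emph{spherical transform} of an integrable radial function $F$ is
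\[
\widehat F(\lambda,k)=\int_{\HH^n}F(z,t)e^{-i\lambda t}\varphi_{\lambda,k}(z)\,dz\,dt .
\]
It turns convolutions into products. It is an $L^2$ isometry for the Plancherel measure $d\Pi$, which equals $(2\pi)^{-n-1}\binom{k+n-1}{k}|\lambda|^n\,d\lambda$ on the line with index $k$. If $F$ is continuous and $\widehat F\in L^1(\Pi)$, then $F(z,t)=\int\widehat F(\lambda,k)e^{i\lambda t}\varphi_{\lambda,k}(z)\,d\Pi$.

Let $\nu=\sum_{p\in P}\delta_p-N\mu$. By inversion and positive definiteness, there is a positive measure $\sigma$, depending only on $\nu$, such that for every such $F$
\begin{equation}\label{eq:sigma}
\iint F(p^{-1}q)\,d\nu(p)\,d\nu(q)=\int\widehat F\,d\sigma .
\end{equation}
Since $S_\rho^{-1}=S_\rho$, we have $\int|\nu(gS_\rho)|^2dg=\iint(\one_{S_\rho}*\one_{S_\rho})(p^{-1}q)\,d\nu(p)\,d\nu(q)$. Therefore
\begin{equation}\label{eq:plancherel}
D_\mu(P,\cS)^2=\int W_\cS\,d\sigma,\qquad W_\cS(\lambda,k)=\int_0^1|\widehat{\one}_{S_\rho}(\lambda,k)|^2\,d\rho .
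\end{equation}
All the transforms below are even in $\lambda$, so from now on we take $\lambda>0$. We measure the size of a frequency by
\[
\Lambda=1+\lambda+\sqrt{k\lambda}.
\]

\begin{proposition}\label{p:decay}
Let $\lambda>0$ and $k\ge0$.
\begin{enumerate}[(i)]
\item If $k\le\lambda/100$, then $W_\cC(\lambda,k)\gtrsim\Lambda^{-m-2}$.
\item For all $\lambda$ and $k$ we have $W_\cC(\lambda,k)\gtrsim(1+\lambda)^{-2}\Lambda^{-m-1}$.
\item For all $\lambda$ and $k$ we have $W_\cB(\lambda,k)\gtrsim\Lambda^{-m-2}$.
\end{enumerate}
\end{proposition}

\begin{remark}
One may think of $\lambda$ as the vertical frequency and of $\sqrt{k\lambda}$ as the horizontal one. The rate $\Lambda^{-m-2}$ is that of a Euclidean ball in $\RR^{m+1}$. Part (i) says that the cylinder has this rate on a whole cone around the vertical direction, although its top and bottom faces are flat. The reason is that left translations tilt these faces.
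\end{remark}

\begin{proof}[Proof of Proposition \ref{p:decay}]
Write $\varphi(r)$ for the value of $\varphi_{\lambda,k}$ at $|z|=r$. We use the generating function, the Laplace transform and the differential equation of the Laguerre polynomials \cite[Ch.~V]{Szego}, in the form
\begin{gather}
\sum_{k\ge0}L_k^{n-1}(y)\zeta^k=(1-\zeta)^{-n}e^{-y\zeta/(1-\zeta)},\qquad|\zeta|<1,\label{eq:gen}\\
\int_{\RR^m}e^{-p|z|^2}\varphi_{\lambda,k}(z)\,dz=(4\pi)^n\frac{(4p-\lambda)^k}{(4p+\lambda)^{k+n}},\qquad\operatorname{Re}p\ge0,\label{eq:laplace}\\
\varphi''+\frac{m-1}{r}\varphi'+\Big(E-\frac{\lambda^2r^2}{4}\Big)\varphi=0,\qquad E=(2k+n)\lambda.\label{eq:ode}
\end{gather}

The explicit coefficients of $L_k^{n-1}$ give $|L_k^{n-1}(y)/L_k^{n-1}(0)-1|\le e^{ky}-1$ for $y\ge0$. So if $\Lambda$ is bounded by a constant, then $\cos(\lambda t)\varphi_{\lambda,k}(z)\ge1/2$ on $S_\rho$ for all $\rho$ below a small constant, and $W_\cS\gtrsim1$. We may thus assume that $\Lambda$ is large. For the cylinder,
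\begin{equation}\label{eq:cylFT}
\widehat{\one}_{C_\rho}(\lambda,k)=\frac{2\sin(\lambda\rho^2)}{\lambda}\,b(\rho),\qquad b(\rho)=\int_{|z|\le\rho}\varphi_{\lambda,k}(z)\,dz .
\end{equation}

\smallskip
\emph{Part (i).} Here $\Lambda\approx\lambda$. Cauchy's estimate for \eqref{eq:gen} on the circle $|\zeta|=1/3$ gives $|\varphi(r)|\lesssim3^ke^{-\lambda r^2/8}$. By \eqref{eq:laplace} with $p=0$, for $\rho\ge1/2$ we get
\[
b(\rho)=(-1)^k(4\pi/\lambda)^n+O\big(3^ke^{-\lambda/64}\big).
\]
The error is exponentially small in $\lambda$, because $(\log3)/100<1/64$. Hence
\[
W_\cC\gtrsim\lambda^{-m-2}\int_{1/2}^1\sin^2(\lambda\rho^2)\,d\rho\gtrsim\lambda^{-m-2}.
\]

\smallskip
\emph{Part (ii).} By part (i) we may assume that $k>\lambda/100$. Then $\lambda^2\le50E$ and $\Lambda\approx\sqrt E$. Put $\delta=E^{-1/2}$ and $U=\delta^{(m-1)/2}$. By \eqref{eq:ode}, the function $u(r)=r^{(m-1)/2}\varphi(r)$ solves
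\[
u''+\Omega u=0,\qquad \Omega(r)=E-\frac{\lambda^2r^2}{4}-\frac{(m-1)(m-3)}{4r^2}.
\]
On $[m\delta,1/10]$ we have $E/2\le\Omega\le2E$, and the total variation of $\Omega$ is $O(E)$. The energy $H=u'^2+\Omega u^2$ satisfies $|H'|\le H|\Omega'|/\Omega$. Hence $H(r)\approx H(m\delta)$ on this interval.

The function $v(y)=\varphi(\delta y)$ is the regular solution of
\[
v''+\frac{m-1}{y}v'+(1-\theta y^2)v=0,\qquad v(0)=1,
\]
where $\theta=\lambda^2/(4E^2)\in[0,1/4]$. The vector $(v(m),v'(m))$ is nonzero and depends continuously on $\theta$. Therefore $H(m\delta)\approx U^2/\delta^2$, and on $[1/20,1/10]$ we obtain
\[
|u|+\delta|u'|\approx U,\qquad\delta^2|u''|\lesssim U .
\]
It follows that each subinterval of length $\delta$ contains an interval of length $\approx\delta$ on which $|u|\gtrsim U$. There $b'(\rho)=c_n\rho^{(m-1)/2}u(\rho)$ has constant sign and size $\gtrsim U$, so $|b|\gtrsim U\delta$ on a third of that interval. Consequently $b^2\gtrsim\delta^{m+1}\approx\Lambda^{-m-1}$ on a subset of $[1/20,1/10]$ of measure $\gtrsim1$.

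For small $\varepsilon>0$, the set of $\rho\in[1/20,1/10]$ with $|\sin(\lambda\rho^2)|\le\varepsilon\min(1,\lambda)$ has measure $O(\varepsilon)$, uniformly in $\lambda$. We fix a sufficiently small $\varepsilon$ and discard this set. Then \eqref{eq:cylFT} gives (ii).

\smallskip
\emph{Part (iii).} Put $V(s)=\widehat{\one}_{B_\rho}(\lambda,k)$ for $s=\rho^4>0$, allowing all $\rho>0$, and put $V(s)=0$ for $s\le0$. Then $|V(s)|\le|B_\rho|\lesssim s^{(n+1)/2}$ for $s>0$, and
\[
V(s)=\int_{\RR^m}\gamma(s-|z|^4)\varphi_{\lambda,k}(z)\,dz,\qquad\gamma(s)=\frac2\lambda\sin\Big(\frac{\lambda\sqrt s}{4}\Big)\one_{s>0}.
\]
Let $\mathcal Ff(R)=\int f(s)e^{-iRs}ds$ be the Fourier transform on the line, extended to tempered distributions. The Laplace transform of $\gamma$ is $\frac{\sqrt\pi}{4}p^{-3/2}e^{-\lambda^2/(64p)}$. Hence, on the half-line $R>0$,
\begin{equation}\label{eq:FV}
\mathcal FV(R)=\tfrac{\sqrt\pi}{4}(iR)^{-3/2}e^{i\lambda^2/(64R)}G(R),\qquad G(R)=\int_{\RR^m}e^{-iR|z|^4}\varphi_{\lambda,k}(z)\,dz .
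\end{equation}
We claim that for $\Lambda\le R\le2\Lambda$,
\begin{equation}\label{eq:G}
|G(R)|\approx\Lambda^{-n},\qquad|G'(R)|\le\big(\tfrac14+O(\Lambda^{-1})\big)|G(R)| .
\end{equation}

We apply Fresnel's formula $e^{-iRx^2}=cR^{-1/2}\int e^{i\eta^2/(4R)-i\eta x}d\eta$ with $x=|z|^2$, and then \eqref{eq:laplace} with $p=i\eta$. This gives the oscillatory integral
\begin{equation}\label{eq:osc}
G(R)=c_n(-1)^kR^{-1/2}\int_\RR\frac{e^{i\Phi(\eta)}}{(\lambda+4i\eta)^n}\,d\eta,\qquad\Phi(\eta)=\frac{\eta^2}{4R}-2k\arctan\frac{4\eta}{\lambda},
\end{equation}
where $c_n\ne0$. Put $w=\lambda+|\eta|$. We have
\[
\Phi'(\eta)=\frac{\eta}{2R}-\frac{8k\lambda}{\lambda^2+16\eta^2}.
\]
This is negative for $\eta<0$, while $\Phi''\ge1/(2R)$ for $\eta\ge0$. So there is a single critical point $\eta_*\ge0$, and it satisfies $\eta_*(\lambda^2+16\eta_*^2)=16Rk\lambda$. This equation gives
\[
\eta_*^3\le Rk\lambda\le(\lambda+\eta_*)^3,
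\]
whence $\eta_*\le R$ and $\lambda+\eta_*\approx\Lambda$.

For a small constant $c_0$ we thus have $w\approx\Lambda$ on $|\eta-\eta_*|\le2c_0\Lambda$. On this interval, in the variable $\eta/\Lambda$, the phase $\Phi/\Lambda$ and the amplitude $\Lambda^n(\lambda+4i\eta)^{-n}$ have uniformly bounded derivatives of every positive order, and the second derivative of the phase is $\approx1$. Stationary phase \cite[Ch.~VIII]{Stein} applies uniformly. After a smooth cutoff, this interval contributes to the integral in \eqref{eq:osc} a main term of modulus $\approx\Lambda^{1/2-n}$, with error $O(\Lambda^{-1/2-n})$.

For $|\eta-\eta_*|\ge c_0\Lambda$ we have
\begin{equation}\label{eq:nonstat}
|\Phi'|\approx\frac w\Lambda+\frac{\Lambda^2}{w^2},\qquad|\Phi^{(j+1)}|\le C_j\,w^{-j}|\Phi'|\quad(j\ge1).
\end{equation}
Only the lower bound for $|\Phi'|$ needs comment. If $w/\Lambda$ is large, the first term of $\Phi'$ dominates. If $w/\Lambda$ is small, then $k\lambda\approx\Lambda^2$ and the second term dominates. Suppose that $w\approx\Lambda$. For $\eta\ge0$ we use $\Phi''\ge1/(2R)$. For $\eta<0$ the two terms have the same sign, and either $|\eta|\gtrsim\Lambda$, or $\eta_*\gtrsim\Lambda$ and hence $k\lambda\gtrsim\Lambda^2$. This proves \eqref{eq:nonstat}. Integrating by parts $M$ times, with $M$ large, we bound the contribution of this region by a constant times
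\[
\int w^{-n}\Big(\frac{w^2}{\Lambda}+\frac{\Lambda^2}{w}\Big)^{-M}d\eta\lesssim\Lambda^{1-n-M}.
\]
Thus $|G|\approx\Lambda^{-n}$. Differentiating \eqref{eq:osc} in $R$ multiplies the amplitude by $-i\eta^2/(4R^2)-1/(2R)$, and the same argument gives
\[
G'=-i\,\frac{\eta_*^2}{4R^2}\,G+O(\Lambda^{-n-1}).
\]
Since $\eta_*\le R$, the claim \eqref{eq:G} follows.

Fix a nonzero $\psi_0\in C_c^\infty(1,2)$. Define $\psi$ by $\mathcal F\psi(R)=\psi_0(R/\Lambda)$, and let $Z=V*\psi$. By \eqref{eq:FV} and \eqref{eq:G}, on $[\Lambda,2\Lambda]$ we have
\[
|\mathcal FV|\approx\Lambda^{-n-3/2},\qquad|(\mathcal FV)'|\le\big(\tfrac14+\tfrac1{64}+O(\Lambda^{-1})\big)|\mathcal FV|.
\]
For large $\Lambda$, Plancherel's theorem on $\RR$ gives $\|Z\|_2^2\approx\Lambda^{-m-2}$ and $\|sZ(s)\|_2\le\frac13\|Z\|_2$. Hence at least $5/9$ of $\|Z\|_2^2$ comes from $|s|\le1/2$.

For these $s$ we have $Z=(V\one_{[0,1]})*\psi+O(\Lambda^{-M})$ for any fixed $M$, since $V$ grows polynomially and $\psi$ decays rapidly at scale $1/\Lambda$. As $\|\psi\|_1\lesssim1$, we conclude that $\int_0^1|V|^2ds\gtrsim\Lambda^{-m-2}$. Finally, $ds=4\rho^3d\rho\le4\,d\rho$ for $\rho\le1$, and (iii) follows.
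\end{proof}

\subsection{The case of Kor\'anyi balls}\label{sec:balls}

Here the decay is the same in all directions, and the argument is simpler. We state the two lemmas that it needs in a form which also covers cylinders.

Let $M_0\ge1$ be an upper bound for the density of $\mu$. Let $f(t)=(2\sin(t/2)/t)^2$, so that $f(0)=1$ and $\mathcal Ff(\lambda)=2\pi(1-|\lambda|)_+$. For $A>0$ and $a\in\RR^m$ put
\[
I_{\lambda,k}(A,a)=\int_{\RR^m}e^{-A|z|^2-i\lambda a\cdot z}\varphi_{\lambda,k}(z)\,dz .
\]
By \eqref{eq:laplace},
\begin{equation}\label{eq:gauss}
0\le I_{\lambda,k}(A,0)\le(\pi/A)^ne^{-k\lambda/(3A)}\qquad\text{for }0<\lambda\le A .
\end{equation}
Given $X,Y\ge1$ and a rotation invariant probability measure $\tau$ on $\RR^m$, consider the radial kernel
\[
K(z,t)=e^{-Y^2|z|^2}\int f\big(X(t-a\cdot z)\big)\,d\tau(a).
\]
Its spherical transform is
\begin{equation}\label{eq:Khat}
\widehat K(\lambda,k)=\frac{2\pi}{X}\Big(1-\frac\lambda X\Big)_+\int I_{\lambda,k}(Y^2,a)\,d\tau(a).
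\end{equation}
The first lemma is a version of the Cassels--Montgomery argument.

\begin{lemma}\label{l:CM}
Suppose that $XY^m=8\pi^{n+1}M_0N$ and that $|\widehat K|\le TW_\cS$ everywhere. Then $D_\mu(N,\cS)^2\ge N/(2T)$.
\end{lemma}

\begin{proof}
We have $W_\cS\in L^1(\Pi)$ by Plancherel's theorem, so \eqref{eq:sigma} applies to $K$. The kernel $K$ is nonnegative, is invariant under inversion, and equals $1$ at the identity. Its integral is $2\pi^{n+1}/(XY^m)=1/(4M_0N)$. We expand the double integral below and, among the nonnegative terms, keep only the diagonal ones:
\[
TD_\mu(P,\cS)^2\ge\int\widehat K\,d\sigma=\iint K(p^{-1}q)\,d\nu(p)\,d\nu(q)\ge N-2N^2M_0\int K=\frac N2.\qedhere
\]
\end{proof}

The second lemma is the usual variance bound for stratified sampling.

\begin{lemma}\label{l:strat}
Let $\Gamma:[0,1]\to\HH^n$ push Lebesgue measure forward to a non-atomic measure $\mu'$. Choose independent uniform points $s_i\in J_i=(\frac{i-1}N,\frac iN)$, and let $P=\{\Gamma(s_1),\dots,\Gamma(s_N)\}$. Then $|P|=N$ almost surely, and for every Borel set $S$,
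\[
\mathbb E\big|\,|P\cap S|-N\mu'(S)\big|^2\le\#\{i:\ \one_S\circ\Gamma\text{ is not constant on }J_i\}.
\]
\end{lemma}

\begin{proof}
The count is a sum of independent Bernoulli variables with total mean $N\mu'(S)$. Only the listed indices contribute to its variance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Take $\tau=\delta_0$ and $X=Y\approx N^{1/(m+1)}$ in Lemma \ref{l:CM}. By \eqref{eq:gauss}, \eqref{eq:Khat} and Proposition \ref{p:decay}(iii),
\[
0\le\widehat K\lesssim Y^{-m-1}e^{-k\lambda/(3Y^2)}\one_{\lambda\le Y}\lesssim Y^{-m-1}(Y/\Lambda)^{m+2}\lesssim YW_\cB .
\]
Hence $D_\mu(N,\cB)^2\gtrsim N/Y\approx N^{1-1/(m+1)}$.

For the upper bound, divide a fixed Euclidean cube containing $\operatorname{supp}\mu$ into equal closed cubes $Q_1,Q_2,\dots$ of side $\approx N^{-1/(m+1)}$. Order them so that consecutive cubes share a face. Divide $[0,1]$ into consecutive, possibly degenerate, closed intervals $T_j$ of lengths $\mu(Q_j)\lesssim1/N$. Let $\Gamma$ map the interior of $T_j$ into $Q_j$, carrying Lebesgue measure to $\mu|_{Q_j}$. At the finitely many endpoints, choose values in the cube of an adjacent interval.

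Let $S$ be convex and suppose that $\one_S\circ\Gamma$ is not constant on $J_i$. The cubes $Q_j$ with $T_j\cap J_i\ne\emptyset$ have connected union, so one of them meets $\partial S$. Only $O(N^{m/(m+1)})$ cubes meet $\partial S$, and each $T_j$ meets $O(1)$ of the intervals $J_i$. Lemma \ref{l:strat} therefore gives the bound $O(N^{m/(m+1)})$, uniformly in $S$. Only a fixed compact set of $g$ contributes to \eqref{eq:def}, so $\mathbb E\,D_\mu(P,\cB)^2\lesssim N^{1-1/(m+1)}$.
\end{proof}

\section{Cylinders}

For cylinders, Proposition \ref{p:decay} provides the rate $\Lambda^{-m-2}$ only on a cone, so the kernel of \S\ref{sec:balls} is no longer suitable. There are two alternatives. A kernel with transform near $\lambda=0$ detects the curved side of the cylinder, and a kernel with transform in the cone detects its top and bottom. The first choice is optimal for $n\ge2$, and the second for $n=1$.

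\subsection{Discrepancy with favorable decay on a cone}\label{sec:fan}

A similar situation occurs in the plane for convex bodies with a curved arc \cite{BT}, and for rectangles rotated through a limited range of angles \cite{BM}. Both papers cover the favorable sector by thin rectangles through the origin, apply the Cassels--Montgomery lemma to each of them, and arrive at the exponent $1/5$.

In our setting the average over the slopes $a$ in the definition of $K$ plays the role of this fan. The next lemma shows that, in spite of the noncommutativity, a small slope does not move the transform out of the cone.

\begin{lemma}\label{l:tilt}
Let $n=1$ and $0<\lambda\le A$. Then $I_{\lambda,k}(A,a)\ge0$ for all $a\in\RR^2$. If $\lambda|a|^2\le k/16$, then
\[
I_{\lambda,k}(A,a)\le\frac\pi A\,e^{-k\lambda/(5A)}.
\]
\end{lemma}

\begin{proof}
Put
\[
A'=A+\frac\lambda4,\qquad q=1-\frac{\lambda}{2A'}\in[\tfrac12,1),\qquad\beta=\frac{\lambda^2|a|^2}{4A'},\qquad y=\frac{\beta(1-q)}{q}.
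\]
By \eqref{eq:gen}, for $|\zeta|<1$,
\[
\sum_k\zeta^ke^{-A|z|^2}\varphi_{\lambda,k}(z)=\frac1{1-\zeta}\exp\Big(-A'\,\frac{1-q\zeta}{1-\zeta}\,|z|^2\Big).
\]
Integrating against $e^{-i\lambda a\cdot z}$, we get
\[
\sum_k\zeta^kI_{\lambda,k}(A,a)=\frac{\pi}{A'(1-q\zeta)}\exp\Big(-\beta\frac{1-\zeta}{1-q\zeta}\Big)=\frac{\pi e^{-\beta}}{A'(1-q\zeta)}\exp\Big(\frac{yq\zeta}{1-q\zeta}\Big).
\]
A second use of \eqref{eq:gen} gives $I_{\lambda,k}(A,a)=(\pi/A')e^{-\beta}q^kL^0_k(-y)$. Moreover,
\[
0<L_k^0(-y)=\sum_{j=0}^k\binom kj\frac{y^j}{j!}\le\sum_{j\ge0}\frac{(ky)^j}{(j!)^2}\le e^{2\sqrt{ky}},
\]
which proves positivity. Let $\kappa=k(1-q)=k\lambda/(2A')$, so that $q^k\le e^{-\kappa}$. If $\lambda|a|^2\le k/16$, then $\beta\le\kappa/32$, and hence $ky=\kappa\beta/q\le\kappa^2/16$. Thus $I_{\lambda,k}(A,a)\le(\pi/A')e^{-\kappa/2}$. It remains to note that $A\le A'\le5A/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cyl}}\label{sec:proof}

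\begin{proof}[Proof of the lower bounds]
Let $n\ge2$. Take $\tau=\delta_0$, $X=1$ and $Y\approx N^{1/m}$ in Lemma \ref{l:CM}. By \eqref{eq:gauss}, \eqref{eq:Khat} and Proposition \ref{p:decay}(ii),
\[
0\le\widehat K\lesssim Y^{-m}e^{-k\lambda/(3Y^2)}\one_{\lambda\le1}\lesssim Y^{-m}(Y/\Lambda)^{m+1}\one_{\lambda\le1}\lesssim YW_\cC .
\]
Hence $D_\mu(N,\cC)^2\gtrsim N/Y\approx N^{1-1/(2n)}$.

Now let $n=1$. Let $\tau$ be the uniform probability measure on the disc $|a|\le1/40$. In Lemma \ref{l:CM} take $X=Y^{3/2}$, so that $Y\approx N^{2/7}$ and $X\approx N^{3/7}$. We claim that
\begin{equation}\label{eq:claim}
0\le\widehat K\lesssim XW_\cC .
\end{equation}
Only $\lambda\le X\le Y^2$ matters in \eqref{eq:Khat}. So Lemma \ref{l:tilt} applies with $A=Y^2$, and $\widehat K\ge0$.

Suppose that $k\le\lambda/100$, so that $\Lambda\approx1+\lambda\lesssim X$. Since $I_{\lambda,k}(Y^2,a)\ge0$, we may majorize $\tau$ by a multiple of a Gaussian. By \eqref{eq:gauss},
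\[
\widehat K\lesssim\frac1X\int_{\RR^2}I_{\lambda,k}(Y^2,a)e^{-|a|^2}da=\frac\pi X\,I_{\lambda,k}\Big(Y^2+\frac{\lambda^2}4,\,0\Big)\lesssim\frac1{X\Lambda^2}\lesssim\frac X{\Lambda^4}.
\]
Proposition \ref{p:decay}(i) gives \eqref{eq:claim} in this case.

Suppose that $k>\lambda/100$, so that $\Lambda\approx1+\sqrt{k\lambda}$. On the support of $\tau$ we have $\lambda|a|^2\le k/16$. By Lemma \ref{l:tilt},
\[
\widehat K\lesssim\frac{e^{-k\lambda/(5Y^2)}}{XY^2}\lesssim\frac1{XY^2}\Big(\frac Y\Lambda\Big)^5=\frac X{\Lambda^5}.
\]
Proposition \ref{p:decay}(ii) gives $W_\cC\gtrsim\Lambda^{-5}$, and \eqref{eq:claim} follows again.

Lemma \ref{l:CM} now yields $D_\mu(N,\cC)^2\gtrsim N/X\approx N^{4/7}$.
\end{proof}

For the upper bounds we place the points on a sparse family of parallel lines. Anisotropic grids serve the same purpose in \cite{BT}. Our lines must be almost vertical, so that they cross the top of every relevant cylinder transversally. They must also have a badly approximable slope, so that the grid does not resonate with the side of the cylinder.

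\begin{proof}[Proof of the upper bounds]
Let $d\mu=h\,dg$ with $h\in C_c^\infty$. We may assume that $N$ is large. All our points will lie in $\operatorname{supp}h$, so only centers $g=(z_0,t_0)$ in a fixed compact set contribute to \eqref{eq:def}. For these centers,
\[
S=gC_\rho=\{|z-z_0|\le\rho,\ |t-t_0-a\cdot(z-z_0)|\le\rho^2\},\qquad|a|=|z_0|/2\le A_0,
\]
where $A_0\ge1$ depends only on $h$.

Write $\widetilde F(\xi,\eta)=\int F(z,t)e^{-2\pi i(\xi\cdot z+\eta t)}dz\,dt$ for the Euclidean Fourier transform. The standard estimates for a ball and an interval give, uniformly in $\rho\le1$,
\[
|\widetilde{\one}_S(\xi,\eta)|\lesssim(1+|\xi+\eta a|)^{-(m+1)/2}(1+|\eta|)^{-1}.
\]
Translating $(\xi,\eta)$ by a vector $v$ changes the right side by at most a factor polynomial in $1+|v|$. Since $\widetilde h$ is a Schwartz function, the same bound holds for the transform of $h\one_S$.

Let $\omega\in\RR^m$ be a positive multiple of $(1,2^{1/m},\dots,2^{(m-1)/m})$ with $|\omega|=1/(2A_0)$. A nonzero algebraic integer has norm of modulus at least one, so
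\begin{equation}\label{eq:bad}
|j\cdot\omega|\gtrsim|j|^{-(m-1)}\qquad\text{for }j\in\ZZ^m\setminus\{0\}.
\end{equation}
For large $Y$ and $u\in[0,1)^m$, define a measure $\mu_u$, carried by parallel lines, by
\[
\mu_u(S)=Y^{-m}\sum_{w\in(\ZZ^m+u)/Y}\ \int_\RR(h\one_S)(w+t\omega,t)\,dt .
\]
As a periodic function of $u$, the quantity $\mu_u(S)$ has Fourier coefficients $\widetilde{h\one_S}(Yj,-Yj\cdot\omega)$, $j\in\ZZ^m$. The coefficient with $j=0$ is $\mu(S)$. At these frequencies $|\xi+\eta a|\ge|\xi|/2$. Parseval's identity, used as in Kendall \cite{Kendall}, gives
\[
\int_{[0,1)^m}|\mu_u(S)-\mu(S)|^2du\lesssim\Sigma:=\sum_{j\ne0}|Yj|^{-m-1}\big(1+Y|j\cdot\omega|\big)^{-2}.
\]
The same computation with $\HH^n$ in place of $S$ shows that $\mu_u(\HH^n)=1+O(Y^{-M})$ for any fixed $M$, uniformly in $u$.

To estimate $\Sigma$, consider a dyadic shell $L\le|j|<2L$. By \eqref{eq:bad}, the numbers $Yj\cdot\omega$ are at distance $\gtrsim s=YL^{1-m}$ from each other and from $0$. Hence the sum of $(1+Y|j\cdot\omega|)^{-2}$ over the shell is $\lesssim\min(s^{-2},s^{-1})$. Therefore
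\[
\Sigma\lesssim Y^{-m-1}\sum_{L=1,2,4,\dots}\min\big(Y^{-2}L^{m-3},\,Y^{-1}L^{-2}\big)\lesssim
\begin{cases}
Y^{-5},&m=2,\\
Y^{-m(m+1)/(m-1)},&m\ge4.
\end{cases}
\]
The largest term is at $L=1$ in the first case, and at $L\approx Y^{1/(m-1)}$ in the second.

It remains to discretize $\mu'=\mu_u/\mu_u(\HH^n)$. This measure is carried by $O(Y^m)$ lines. Let $\Gamma$ run through them one after another, monotonically along each line, so that it pushes Lebesgue measure forward to $\mu'$. The convex set $S$ meets each line in an interval, so $\one_S\circ\Gamma$ has $O(Y^m)$ jumps.

Choose $u$ uniformly at random, and then choose $P$ as in Lemma \ref{l:strat}. Integrating over $g$ and $\rho$, we obtain
\[
\mathbb E\,D_\mu(P,\cC)^2\lesssim Y^m+N^2\Sigma+N^2Y^{-2M}.
\]
For $m=2$ take $Y=N^{2/7}$, and for $m\ge4$ take $Y=N^{(m-1)/m^2}$. With $M$ large, the right side is $O(N^{4/7})$ in the first case and $O(N^{1-1/m})$ in the second. Some realization of $P$ satisfies the same bound.
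\end{proof}

Our upper bounds concern the $L^2$ discrepancy. We have not determined the exact order of the extremal discrepancy for either class, and logarithmic factors may well appear there. It would also be interesting to treat other Carnot groups. Theorems \ref{thm:cyl} and \ref{thm:ball} show that the answer cannot depend on the homogeneous dimension alone, since already in $\HH^n$ it changes when the quasi-metric is replaced by an equivalent one.

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, \emph{Irregularities of distribution. I}, Acta Math. \textbf{159} (1987), 1--49.

\bibitem{BJR} C. Benson, J. Jenkins and G. Ratcliff, \emph{Bounded $K$-spherical functions on Heisenberg groups}, J. Funct. Anal. \textbf{105} (1992), 409--443.

\bibitem{BM} D. Bilyk and M. Mastrianni, \emph{Lower bounds for the directional discrepancy with respect to an interval of rotations}, arXiv:2209.12098.

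\bibitem{BCCGT} L. Brandolini, W. W. L. Chen, L. Colzani, G. Gigante and G. Travaglini, \emph{Discrepancy and numerical integration on metric measure spaces}, J. Geom. Anal. \textbf{29} (2019), 328--369.

\bibitem{BMM} L. Brandolini, A. Monguzzi and M. Monti, \emph{Quadratic discrepancy estimates for probability measures on the Heisenberg group}, preprint, 2026.

\bibitem{BT} L. Brandolini and G. Travaglini, \emph{Irregularities of distribution and geometry of planar convex sets}, Adv. Math. \textbf{396} (2022), 108162.

\bibitem{Kendall} D. G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. Oxford \textbf{19} (1948), 1--26.

\bibitem{Montgomery} H. L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conference Series in Mathematics 84, Amer. Math. Soc., 1994.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

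\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Thangavelu} S. Thangavelu, \emph{Harmonic Analysis on the Heisenberg Group}, Progress in Mathematics 159, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
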